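\documentclass[aps,prl,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Minimum Transient Time of Negative Refraction in Planar Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that negative refraction in a transparent, reciprocal, two-dimensional crystal has a minimum build-up time that is independent of the contents of the unit cell. For index $n<0$, refraction angle $\theta$, vacuum wavelength $\lambda$ and period $b$ normal to the surface, the refracted wave advances into a dielectric crystal no faster than $c/(\lambda/b-|n|\cos\theta)$. Each period of a fine crystal thus costs almost a full optical cycle. Metals and passive dispersion raise this limit by at most $c/(2+|n|\cos\theta)$. The first limit is sharp, and the second is sharp as $b/\lambda\to0$. Both come from the topology of energy flow in a plane, and both fail in three dimensions.
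\end{abstract}

\pacs{78.20.Ci, 41.20.Jb, 42.70.Qs}
\maketitle

Veselago \cite{veselago} showed that a medium whose permittivity $\epsilon$ and permeability $\mu$ are both negative carries backward waves, with the wave vector ${\bf k}$ opposite to the group velocity ${\bf v}_g$. Such a medium has a negative refractive index $n$, and a beam entering it stays on the same side of the normal. The effect underlies the perfect lens \cite{pendry} and has been observed in arrays of metallic resonators \cite{shelby}. It also occurs in dielectric photonic crystals (PCs), where $n$ is defined by a circular equifrequency contour \cite{notomi}.

Negative refraction was at first challenged as incompatible with causality \cite{valanju}. Foteinopoulou, Economou, and Soukoulis \cite{fes} answered by simulating a beam switched on in front of a two-dimensional (2D) PC. The negatively refracted wave formed only after a transient of about 45 optical periods. That calculation concerns one crystal, and leaves open whether a better design could remove the delay. The general bounds known to us do not exclude this. Welters, Avniel, and Johnson \cite{welters} proved $|{\bf v}_g|\le c$ for passive periodic media. Allaire, Palombaro, and Rauch \cite{allaire} bounded $|{\bf v}_g|$ by the largest local wave speed, which is again $c$ if the crystal contains air. A stronger limit, $c/(2+|n|)$, follows from the inequalities of Landau and Lifshitz \cite{ll}, but for a homogeneous medium. It says nothing about a PC, in which $\epsilon$ and $\mu$ are positive at every point.

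In this letter we prove that in two dimensions a delay well beyond the light travel time is unavoidable once the cell is small compared with the wavelength. We first bound the speed of backward waves in crystals of arbitrary geometry and contrast, without any effective-medium approximation. We then show from the time-dependent Maxwell equations that this speed fixes the transient time. Unless $c$ is displayed, we use units with $\epsilon_0=\mu_0=c=1$.

The crystal is periodic in the $xy$ plane and uniform along $z$. Its surface is normal to $y$, and $b\hat{\bf y}$ is a lattice vector. For the TE polarization used in Ref.~\cite{fes}, let $u=H_z$ and ${\bf F}=(E_y,-E_x)$. At frequency $\omega=2\pi c/\lambda$, Maxwell's equations read
\begin{equation}
\nabla u=i\omega\epsilon{\bf F},\qquad \nabla\cdot{\bf F}=i\omega\mu u .
\label{maxwell}
\end{equation}
Here $\mu$ is real, and $\epsilon$ is real or a real symmetric tensor (the in-plane permittivity turned by $90^\circ$). The TM polarization follows by exchanging $\epsilon$ and $\mu$. The cycle-averaged flux and energy density are
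\begin{equation}
{\bf S}=\tfrac12{\rm Re}(u^*{\bf F}),\qquad
w=\tfrac14\left(\mu_g|u|^2+{\bf F}^*\!\cdot\epsilon_g{\bf F}\right),
\end{equation}
where $\epsilon_g=\partial(\omega\epsilon)/\partial\omega$ and $\mu_g=\partial(\omega\mu)/\partial\omega$. Brackets will denote spatial averages. A single Bloch wave obeys $\langle{\bf S}\rangle=\langle w\rangle{\bf v}_g$ \cite{welters}.

The constituents may be any passive materials that are transparent near $\omega$. Of this we use only the inequalities \cite{ll,note}
\begin{equation}
\epsilon_g\ge\epsilon,\quad \epsilon_g\ge2-\epsilon,\quad
\mu_g\ge\mu,\quad \mu_g\ge2-\mu .
\label{passive}
\end{equation}
We take the materials and fields to be smooth up to finitely many smooth interfaces per cell, across which $u$ and the normal component of ${\bf F}$ are continuous. Finitely many corners per cell are allowed, with the usual edge condition that $u$ is bounded and ${\bf F}=O(r^{-p})$ for some $p<1$. Perfect conductors are also allowed. The fields vanish inside them, and $u^*{\bf F}$ is tangent to their walls.

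Put $\Lambda=\lambda/b$, and define $\nu$ by
\begin{equation}
k_y\equiv-\nu\omega/c\pmod{2\pi/b},\qquad 0\le\nu<\Lambda .
\label{nu}
\end{equation}
For an isotropic band with $n<0$ and refraction angle $\theta$, we have $\nu=|n|\cos\theta$ as long as this number is below $\Lambda$. Our main result is the following.

{\it Let $u$ be a finite sum of Bloch waves with the same $\omega$ and $k_y$, and let $\langle S_x\rangle=0$. Then $\langle S_y\rangle\le V\langle w\rangle$, with}
\begin{equation}
V=\frac{c}{\Lambda-\nu}
\label{diel}
\end{equation}
{\it if $\epsilon$ is positive everywhere, and with}
\begin{equation}
V=\frac{c}{\Lambda-\nu}+\frac{c}{2+\nu}
\label{general}
\end{equation}
{\it for arbitrary materials.}

This gives the speed limit
\begin{equation}
v_y\le V
\label{speed}
\end{equation}
for the normal component of ${\bf v}_g$ in three situations. The first is any Bloch wave with ${\bf v}_g$ along $y$. The second is any wave of an isotropic band inside the first Brillouin zone. Here we add the wave at $(-k_x,k_y)$ with equal energy. The cross terms average to zero, so the sum has $\langle S_x\rangle=0$ and $\langle S_y\rangle=v_y\langle w\rangle$. The third is any Bloch wave of a crystal with a mirror line parallel to $y$. Here we split the wave into its even and odd parts. Each has $\langle S_x\rangle=0$, and their contributions to $\langle S_y\rangle$ and $\langle w\rangle$ add. In particular, Eq.~(\ref{speed}) holds at every angle of incidence for the standard cuts of square and hexagonal lattices of circular rods or holes.

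To prove the result, we begin with a local bound on the energy. Equation (\ref{maxwell}) gives
\begin{equation}
\nabla\cdot(u^*{\bf F})=i\omega\left(\mu|u|^2-{\bf F}^*\!\cdot\epsilon{\bf F}\right).
\label{poynting}
\end{equation}
The real part is $\nabla\cdot{\bf S}=0$. All terms have period $b$ in $y$, so we regard them as defined on a cylinder of circumference $b$. Averages are limits of means over the segment $0<x<X$ as $X\to\infty$. Integrating Eq.~(\ref{poynting}) over this segment leaves only bounded end terms, and hence $\langle\mu|u|^2\rangle=\langle{\bf F}^*\!\cdot\epsilon{\bf F}\rangle$. For any constant $\xi\in[0,1]$, the density
\begin{align}
W&=\tfrac14\left\{[\mu_g-(1-2\xi)\mu]\,|u|^2+{\bf F}^*\!\cdot B{\bf F}\right\},\nonumber\\
B&=\epsilon_g+(1-2\xi)\epsilon ,
\label{W}
\end{align}
therefore has $\langle W\rangle=\langle w\rangle$. By Eq.~(\ref{passive}), $\mu_g\ge(1-\xi)\mu+\xi(2-\mu)$, so the coefficient in square brackets is at least $2\xi$. Equation (\ref{passive}) also gives
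\begin{equation}
B\ge2(1-\xi)\epsilon,\qquad B\ge2-2\xi\epsilon .
\label{B}
\end{equation}
Adding these with weights $\xi$ and $1-\xi$ yields $B\ge2(1-\xi)$. Thus $B\ge0$ and $W\ge0$ everywhere.

Where $u\ne0$, write $u=|u|e^{i\varphi}$ and ${\bf Z}={\rm Re}({\bf F}/u)$. Since $\epsilon$ is real,
\begin{equation}
{\bf S}=\tfrac12|u|^2{\bf Z},\qquad
\frac{{\bf S}\cdot\nabla\varphi}{\omega}=\tfrac12|u|^2\,{\bf Z}\cdot\epsilon{\bf Z}.
\label{phase}
\end{equation}
Since $B$ is real, symmetric and nonnegative, ${\bf F}^*\!\cdot B{\bf F}\ge|u|^2\,{\bf Z}\cdot B{\bf Z}$. The two inequalities (\ref{B}) now give
\begin{align}
W&\ge(1-\xi)\,{\bf S}\cdot\nabla\varphi/\omega ,
\label{loc1}\\
W&\ge\tfrac12|u|^2\left(\xi+|{\bf Z}|^2-\xi\,{\bf Z}\cdot\epsilon{\bf Z}\right)\nonumber\\
&\ge\xi\left(2|{\bf S}|-{\bf S}\cdot\nabla\varphi/\omega\right).
\label{loc2}
\end{align}
The last step uses $\xi+|{\bf Z}|^2\ge2\sqrt\xi\,|{\bf Z}|\ge2\xi|{\bf Z}|$. A phase that advances along the energy flow costs energy by Eq.~(\ref{loc1}), and one that recedes costs energy by Eq.~(\ref{loc2}).

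Next we find streamlines along which the total phase is known. We may assume $\langle S_y\rangle>0$, since otherwise there is nothing to prove. The flux through the circle $x={\rm const}$ does not depend on $x$, and it equals $b\langle S_x\rangle=0$. Consequently there is a continuous, single-valued stream function $\psi$ on the cylinder, with
\begin{equation}
S_y=\partial_x\psi,\qquad S_x=-\partial_y\psi .
\end{equation}
Its variation around each circle is bounded uniformly in $x$. Its mean over the circle increases by $X\langle S_y\rangle+o(X)$ between $x=0$ and $x=X$. The interval
\begin{equation}
I_X=\left(\max_{x=0}\psi,\ \min_{x=X}\psi\right)
\end{equation}
thus has length $X\langle S_y\rangle+o(X)$.

Apply Sard's theorem to $\psi$ in each smooth region and along each interface. For almost every $s\in I_X$, the level set $\psi=s$ in the segment contains no zero of ${\bf S}$, avoids the corners and conductors, and crosses the interfaces transversally. It does not meet the two end circles. It is therefore a finite union of disjoint simple closed streamlines. Together with the circle $x=0$, these curves bound the region $\psi<s$, which lies to the left of ${\bf S}$. When they are oriented along ${\bf S}$, their winding numbers around the cylinder therefore add up to $+1$. A simple closed curve on a cylinder has winding number $0$ or $\pm1$. Hence at least one of the streamlines, call it $\Gamma_s$, winds exactly once in the direction of $+y$. This is the step that requires two dimensions.

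In the plane, $\Gamma_s$ joins a point ${\bf r}$ to ${\bf r}+b\hat{\bf y}$, so its length is at least $b$. The field $u$ has no zero on it, because ${\bf S}$ has none. By the Bloch condition and Eq.~(\ref{nu}), the phase gained along it is
\begin{equation}
\int_{\Gamma_s}d\varphi=\omega b\,(m\Lambda-\nu),
\label{quant}
\end{equation}
with an integer $m$ that may depend on $s$.

It remains to add up the energy. Let $\tau_s=\int_{\Gamma_s}W\,dl/|{\bf S}|$, where $l$ is arc length. Integrating Eq.~(\ref{loc1}) or Eq.~(\ref{loc2}) along $\Gamma_s$, according to the value of $m$, we obtain
\begin{equation}
\tau_s\ge
\begin{cases}
b\,(1-\xi)(\Lambda-\nu), & m\ge1,\\
b\,\xi\,(2+\nu), & m\le0 .
\end{cases}
\label{tau}
\end{equation}
If $\epsilon$ is positive everywhere, Eq.~(\ref{phase}) shows that $\varphi$ increases strictly along $\Gamma_s$. Then $m\ge1$, and we choose $\xi=0$. For arbitrary materials we choose $\xi=(\Lambda-\nu)/(\Lambda+2)$, which makes the two lines of Eq.~(\ref{tau}) equal. In both cases $\tau_s\ge b/V$, with $V$ given by Eq.~(\ref{diel}) or Eq.~(\ref{general}), respectively. Because $|\nabla\psi|=|{\bf S}|$ and $W\ge0$, the coarea formula gives
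\begin{equation}
\int_0^X\!\!\int_0^b W\,dy\,dx\ \ge\int_{I_X}\!ds\int_{\psi=s}\frac{W\,dl}{|{\bf S}|}\ \ge\ \frac{b}{V}\,|I_X| .
\end{equation}
Dividing by $bX$ and letting $X\to\infty$ yields $\langle w\rangle\ge\langle S_y\rangle/V$. This completes the proof.

Neither term in $V$ can be reduced. For $\Lambda-\nu\ge1$, a uniform nondispersive dielectric of index $\Lambda-\nu$, regarded as having period $b$, attains Eq.~(\ref{diel}). A Drude medium with $\epsilon=\mu=1-\omega_p^2/\omega^2=-\nu$ has $v_y=c/(2+\nu)$ at normal incidence. In this range Eq.~(\ref{general}) is therefore within a factor of two of the best possible bound. It becomes the best possible bound as $b/\lambda\to0$ at fixed $\nu$.

Equation (\ref{diel}) is also approached by structures that really refract negatively. Consider a square network of narrow coiled channels \cite{liang} with conducting walls. Let the channels have length $\ell$, and relative widths $\alpha$ along $x$ and $1-\alpha$ along $y$. In the narrow-channel limit, Kirchhoff's rules give
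\begin{equation}
\cos\omega\ell=\alpha\cos k_xb+(1-\alpha)\cos k_yb .
\end{equation}
On the branch just below $\omega\ell=2\pi$, each component of ${\bf v}_g$ is opposite in sign to that of ${\bf k}$. As $\alpha\to0$ we find $\omega\ell=2\pi-|k_y|b$ and $v_y=b/\ell$, which is exactly Eq.~(\ref{diel}). For $\alpha=1/2$ the band is isotropic near ${\bf k}=0$, and its speed there is lower than the bound only by a factor $\sqrt2$.

We now turn to the time evolution. Let the crystal fill $y>0$, with any termination, and let vacuum lie on the other side. We take the system to be periodic along the surface, fix $k_x$, and work in one period of $x$. A current confined to a bounded range of $y$ is switched on at $t=0$, and then oscillates as $e^{-i\omega t}$. For this part the materials are nondispersive, or consist of finitely many species of undamped Drude--Lorentz oscillators. The fields and oscillator variables form a vector $\Psi$ whose squared norm is the cycle-averaged energy. It satisfies
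\begin{equation}
\partial_t\Psi=-iA\Psi+Je^{-i\omega t},\qquad \Psi(0)=0,
\end{equation}
with $A$ self-adjoint \cite{tip}. Only the curl terms of $A$ contain derivatives. For a smooth function $f(y)$ we thus have $i[A,f]=f'K$, where $K$ is the bounded multiplication operator that gives the flux along $y$.

We assume that there is a steady state to approach \cite{outgoing}. By this we mean a solution of $i(A-\omega)\Psi_s=J$ of the outgoing form
\begin{equation}
\Psi_s=\Psi_0+\sum_j\chi(y/v_j>0)\,\Phi_j .
\end{equation}
Here $\chi$ is an indicator function, $\Psi_0$ has finite energy, and the sum is finite. Each $\Phi_j$ is a Bloch wave of the crystal with normal group velocity $v_j>0$, or a plane wave in vacuum with $v_j<0$. Each lies on a branch that depends smoothly on $k_y$. We claim that
\begin{equation}
\Big\|e^{i\omega t}\Psi(t)-\sum_j\chi(0<y/v_j<t)\,\Phi_j\Big\|^2\le C\sqrt{1+\omega t}
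\label{front}
\end{equation}
for all $t\ge0$, where $C$ depends on the crystal and the source. The energy of each truncated wave grows linearly in $t$, so the error is relatively small at late times.

The proof uses the standard first corrector for Bloch wave packets \cite{blp}. Write $\Phi_j=e^{ik_yy}p_j$, and note that $A$ acts on $p_j$ as $A+k_yK$. Differentiating the eigenvalue equation with respect to $k_y$ gives
\begin{equation}
(A-\omega)\Xi_j=-(K-v_j)\Phi_j,\qquad \Xi_j=e^{ik_yy}\,\frac{\partial p_j}{\partial k_y}.
\end{equation}
Like $\Phi_j$, the field $\Xi_j$ has the same finite energy in every cell. Let ${\cal L}=\partial_t+i(A-\omega)$. For any smooth $f=f(y-v_jt)$, we find in the bulk
\begin{equation}
{\cal L}\,(f\Phi_j-if'\Xi_j)=-if''(K-v_j)\Xi_j .
\label{residual}
\end{equation}
Take a smooth step $g$ that is $0$ below $1$ and $1$ above $2$, and set
\begin{equation}
f_j=g\!\left(\frac{y/v_j-t}{D}\right),\quad
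U=\Psi_s-\sum_j(f_j\Phi_j-if_j'\Xi_j).
\end{equation}
For $D$ above some fixed $D_0$, all the $f_j$ vanish near the surface when $t\ge0$, and both $U$ and $AU$ have finite energy. Each $f_j''$ is $O(D^{-2})$ on an interval of length $O(D)$, so Eq.~(\ref{residual}) gives $\|{\cal L}U-J\|=O(D^{-3/2})$. Moreover, $U$ differs from the sum in Eq.~(\ref{front}) by $O(D^{1/2})$ in norm, uniformly in time, and that sum vanishes at $t=0$. Since ${\cal L}(e^{i\omega t}\Psi)=J$ and the free evolution is unitary, Duhamel's formula yields
\begin{equation}
\|e^{i\omega t}\Psi(t)-U(t)\|=O(D^{1/2}+tD^{-3/2}).
\end{equation}
For a given final time $t$, the choice $D=D_0\sqrt{1+\omega t}$ proves Eq.~(\ref{front}).

Suppose that the crystal carries a single refracted wave, with normal velocity $v_y$ and energy ${\cal E}$ per unit depth. By Eq.~(\ref{front}), the norm of $e^{i\omega t}\Psi-\Psi_s$ in the layer $0<y<L$ is $\sqrt{{\cal E}\max(L-v_yt,0)}+O((1+\omega t)^{1/4})$. Define the transient time $t_\delta(L)$ as the first time at which the energy of this difference falls to a fraction $\delta\in(0,1)$ of the steady energy in the layer. For deep layers,
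\begin{equation}
t_\delta(L)=(1-\delta)\,L/v_y+O(L^{3/4}).
\label{law}
\end{equation}
Any trapping at the surface affects only the remainder. Whenever Eq.~(\ref{speed}) applies, we may replace $v_y$ by $V$ to get a lower bound. For a dielectric crystal with negative index, it reads
\begin{equation}
t_\delta(L)\ge(1-\delta)\,T\,\frac Lb\left(1-\frac{|n|b\cos\theta}{\lambda}\right)-O(L^{3/4}),
\label{mintime}
\end{equation}
where $T=2\pi/\omega$ is the optical period.

A bound also holds at finite depth. Suppose that, in a layer whose depth $L$ is a multiple of $b$, the field is within relative norm $\eta<1$ of a Bloch wave that obeys Eq.~(\ref{speed}) and carries power $P$. The layer then stores at least $(1-\eta)^2PL/V$. If energy never crosses the surface at a rate above $P_{\max}$, this state cannot occur before the time $(1-\eta)^2(P/P_{\max})L/V$.

As an example, take $n=-1$, normal incidence and $b=\lambda/10$. Light in vacuum crosses one period in $0.1\,T$. The refracted wave needs at least $0.9\,T$ in a dielectric crystal of any contrast. No arrangement of metals or resonators brings this below $0.225\,T$. The crystal of Ref.~\cite{fes} is much coarser, with lattice constant $0.58\lambda$ and $n=-0.7$. Along a row of rods, Eq.~(\ref{diel}) gives only $V\approx0.98c$, and the transient in a deep layer is set by the actual $v_y$ through Eq.~(\ref{law}).

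The speed limit also restricts the bandwidth. At normal incidence $c/v_y=n-\lambda\,dn/d\lambda$, so for $-\Lambda<n<0$ Eq.~(\ref{diel}) is equivalent to
\begin{equation}
dn/d\lambda\le-1/b .
\end{equation}
In a subwavelength 2D dielectric crystal, the whole range from $n=-1$ to $n=0$ thus occupies a wavelength interval no wider than one lattice period.

Causality alone does not imply these limits. Consider a stack whose transverse principal axes ${\bf e}_1,{\bf e}_2$ rotate about $y$ at the rate $q=\pi/b$. In these axes let $\epsilon={\rm diag}(1,\gamma)$ and $\mu={\rm diag}(\gamma,1)$, with a constant $\gamma>1$. This medium is passive and reciprocal and has period $b$, but it mixes the two polarizations. For transverse fields with ${\bf H}=\hat{\bf y}\times{\bf E}$, Maxwell's equations reduce to $\partial_y{\bf E}=i\omega\epsilon{\bf E}$. Solutions ${\bf E}=(E_1{\bf e}_1+E_2{\bf e}_2)e^{i\kappa y}$ satisfy
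\begin{equation}
(\kappa-\omega)(\kappa-\gamma\omega)=q^2 .
\end{equation}
As $\gamma\to\infty$, the lower root has $\kappa\to\omega$ and $d\kappa/d\omega\to1$. The axes reverse after one period, so $k_y=\kappa-\pi/b$. For any $b<\lambda/2$ we obtain a backward wave whose speed tends to $c$, whereas Eq.~(\ref{general}) would require $v_y\le4c/(\Lambda+2)<c$. The twist supplies a phase $\pi$ per cell with no delay, in the spirit of the chiral route to negative refraction \cite{chiral}.

Some condition like $\langle S_x\rangle=0$ is needed even in the plane. Conducting sheets tilted from the $y$ axis guide TE waves at speed $c$ for every $k_y$, because neighboring channels have independent phases. We have also assumed transparency throughout, and we make no claim for materials that absorb at the operating frequency.

Transients of negative refraction were studied numerically by Ziolkowski and Heyman \cite{ziolkowski} for a homogeneous model, and by Moussa {\it et al.} \cite{moussa} for homogeneous media and PCs. Cassier, Hazard, and Joly \cite{cassier} proved convergence to the steady state for a homogeneous Drude half-space, apart from an interface resonance. For periodic structures, Tsukerman \cite{tsukerman} showed that backward waves require a minimum cell size. His bound depends on the largest permittivity and disappears at high contrast. Equations (\ref{diel}) and (\ref{general}) involve no material constant, and give the price in time of a small cell. Lombardet {\it et al.} \cite{lombardet} traced left-handed behavior in PCs to the higher Fourier harmonics of the Bloch wave. The integer $m$ in Eq.~(\ref{quant}) plays a similar role here, but no harmonic has to dominate. The quantization of the phase on closed streamlines is well known \cite{hirschfelder}, and the estimates (\ref{loc1}) and (\ref{loc2}) rest on the inequalities of Ref.~\cite{ll}. To our knowledge, their combination with planar topology, and the resulting limits, are new.

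In conclusion, we have proved that the transient of negative refraction cannot be designed away in transparent planar crystals. The energy must flow along curves that do not cross, and almost all of it crosses each period along a curve with a quantized phase. In a dielectric that phase must advance, which costs nearly one optical cycle per period when $b\ll\lambda$. With negative constituents it may recede, but the speed is then limited to $c/(2+|n|\cos\theta)$ as $b/\lambda\to0$. A twisted three-dimensional structure escapes both limits.

\end{document}
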